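\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Fact}[Thm]{Fact}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rmq}[Thm]{Remark}

\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\wt}{\widetilde}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Weakly regular $p$-adic Lie groups]{A short way from weakly regular to regular $p$-adic Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

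\begin{abstract}
Benoist and Quint proved that a weakly regular $p$-adic Lie group has a regular open subgroup containing all its one-parameter subgroups. We give a short proof which uses neither their Levi decomposition nor the Prasad--Raghunathan theorem on central extensions. As a complement, we recover the Levi decomposition, again without that theorem.
\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section{Introduction}

\subsection{Motivations}

Two conditions on a $p$-adic Lie group $G$ occur in homogeneous dynamics (Definition \ref{defreg}). Ratner works in \cite{Ra} with \emph{regular} groups, while \cite{BQII} deals with the larger class of \emph{weakly regular} groups. The main theorem of Benoist and Quint in \cite{BQ} allows one to pass from the second class to the first. See \cite{Zh} for a recent application to definable groups.

Their proof, the only one we know of, begins with the structure of the subgroup $G_u$ generated by the one-parameter subgroups. It develops a theory of algebraic unipotent subgroups, computes the set of derivatives of one-parameter morphisms, and shows that $G_u$ is closed and has a Levi decomposition. This last step rests on a deep theorem of Prasad and Raghunathan \cite{PR} on topological central extensions, whose proof uses Bruhat--Tits buildings. Our purpose is to reach the main theorem without these steps.

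\subsection{Main results}

We give a new proof of \cite[Th.~5.12]{BQ}, which is Theorem \ref{thmain} below:
\begin{quotation}
\emph{Every weakly regular $p$-adic Lie group $G$ has a regular open subgroup containing $G_u$.}
\end{quotation}

The proof is based on two observations. The first is that one can argue by induction on $\dim G$, dividing only by normal subgroups isomorphic to $\Qp^d$. When there is no such subgroup left, the one-parameter subgroups span a semisimple Lie algebra.

The second is that, in this semisimple case,
\begin{center}
\emph{it is enough to know that the center of $G_u$ is finitely generated.}
\end{center}
One does not need this center to be finite, nor $G_u$ to be closed. Finite generation is easy, because compact generation passes to cocompact subgroups.

Apart from elementary Lie theory, the proof uses only the Jacobson--Morozov theorem and three classical properties of semisimple algebraic groups, due to Borel and Tits (Fact \ref{factbt}). No result of \cite{BQ} or \cite{Ra} is assumed.

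Once the theorem is proved, a further elementary argument gives the other main result of \cite{BQ} (Proposition \ref{prolevi}):
\begin{quotation}
\emph{The group $G_u$ is closed and has a Levi decomposition.}
\end{quotation}

Several ingredients are borrowed. The lemmas of Chapter \ref{secpre} go back to Ratner. Lemma \ref{lemvec} is the abelian case of \cite[Lem.~3.4--3.6]{BQ}. The device of subtracting a vector from a commuting conjugate, in Lemma \ref{lemss}, comes from the proof of \cite[Prop.~3.7]{BQ}, a result of Ratner. Lemma \ref{lemonto} is a variant of a theorem of Tits on open subgroups (see \cite{Pr} and \cite[Lem.~4.6]{BQ}), and Lemma \ref{lemlift} is a variant of \cite[Lem.~4.1]{BQ}. Proposition \ref{profg} adapts a known method for proving that reductive groups are compactly presented (see \cite{Ab} and \cite[Ch.~8]{CH}).

\subsection{Plan}

Chapter \ref{secpre} contains the definitions. Chapter \ref{secvec} sets up the induction, Chapter \ref{secss} proves the finite generation of the center, and Chapter \ref{secmain} proves the theorem. Chapter \ref{seclevi}, on the Levi decomposition, is a complement which is not used before.

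\section{Preliminary results}
\label{secpre}

\begin{quotation}
We fix the vocabulary and draw the first consequences of weak regularity.
\end{quotation}

\subsection{Notation}

Let $G$ be a $p$-adic Lie group with Lie algebra $\g g$. We use freely the elementary theory of these groups (\cite[Ch.~III]{Bou}, \cite{DSMS}). There is an exponential map $\exp$ defined near $0$ in $\g g$, it commutes near $0$ with every continuous morphism, and $\Ad(\exp Y)=e^{\ad Y}$ for $Y$ small. Let us record four standard facts.

\begin{itemize}
\item[(L1)] An $\Ad(G)$-invariant subspace of $\g g$ is an ideal. Each element of $\Ker\Ad$ centralizes an open subgroup.
\item[(L2)] A subgroup which contains $\exp(tX)$ for $t$ small and $X$ in a basis of $\g g$ is open, by the inverse function theorem.
\item[(L3)] Every subalgebra of $\g g$ is the Lie algebra of a \emph{standard} subgroup, i.e.\ of a compact subgroup $\exp(O)$, where $O$ is a small lattice of the subalgebra and the product is given by the Campbell--Hausdorff series. A standard group is torsion free, and the kernel of its adjoint representation is its center.
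\item[(L4)] The finite subgroups of ${\rm GL}(d,\Qp)$ have bounded order, since they preserve a lattice and ${\rm GL}(d,\Zp)$ is virtually torsion free.
\end{itemize}

\subsection{One-parameter morphisms and regularity}

A \emph{one-parameter morphism} of $G$ is a continuous morphism $\Qp\to G$. If it is injective, its image is a \emph{one-parameter subgroup}. We write $\g g_G\subset\g g$ for the set of derivatives of one-parameter morphisms, $\g g_u$ for the linear span of $\g g_G$, and $G_u$ for the subgroup generated by their images. The set $\g g_G$ is $\Ad(G)$-invariant, $\g g_u$ is an ideal, and $G_u$ is normal.

\begin{Def}[Ratner]
\label{defreg}
The group $G$ is \emph{weakly regular} if its one-parameter morphisms are determined by their derivatives. It is \emph{regular} if $\Ker\Ad$ is the center of $G$ and the finite subgroups of $G$ have bounded order.
\end{Def}

The center is always contained in $\Ker\Ad$, so regularity passes to open subgroups. When $G$ is weakly regular and $X\in\g g_G$, we write $\ph_X$ for the one-parameter morphism with derivative $X$. It is trivial if $X=0$ and injective otherwise, since nonzero closed subgroups of $\Qp$ are open.

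\begin{Lem}
\label{lemlin}
Every one-parameter morphism $\ph$ of ${\rm GL}(d,\Qp)$ has the form $t\mapsto e^{tD}$ with $D$ nilpotent.
\end{Lem}

\begin{proof}
The matrices $\ph(t)$ are simultaneously triangular over a finite extension $k$ of $\Qp$. The diagonal entries are morphisms from a divisible group to the residually finite group $k^*$, so they equal $1$. Thus $\ph(t)$ is unipotent. The map $t\mapsto\log\ph(t)$ is additive and continuous, hence linear.
\end{proof}

\begin{Lem}
\label{lembas}
Let $G$ be weakly regular and $X,Y\in\g g_G$.\\
$a)$ The map $\ad X$ is nilpotent and $\Ad\ph_X(t)=e^{t\ad X}$.\\
$b)$ For $g\in G$, one has $g\ph_X(t)g^{-1}=\ph_{\Ad(g)X}(t)$.\\
$c)$ If $[X,Y]=0$, then $\Qp X+\Qp Y\subset\g g_G$ and $\ph_{X+Y}(t)=\ph_X(t)\ph_Y(t)$.
\end{Lem}

\begin{proof}
Point $a)$ follows from Lemma \ref{lemlin}. In $b)$, both sides have the same derivative. In $c)$, the images of $\ph_X$ and $\ph_Y$ commute by $a)$ and $b)$, so $t\mapsto\ph_X(xt)\ph_Y(yt)$ is a morphism with derivative $xX+yY$.
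\end{proof}

\section{Normal vector subgroups}
\label{secvec}

\begin{quotation}
In this chapter $G$ is weakly regular. We show that either $G$ has a weakly regular quotient by a nontrivial vector group, or $\g g_u$ is semisimple.
\end{quotation}

\subsection{Dividing by a vector subgroup}

\begin{Lem}
\label{lemvec}
Let $\g a$ be an $\Ad(G)$-invariant abelian ideal of $\g g$, and let $\g v:=\g a\cap\g g_G$.\\
$a)$ The set $\g v$ is a vector space, and $\theta:X\mapsto\ph_X(1)$ is a $G$-equivariant isomorphism from $\g v$ onto a closed normal subgroup $V$ of $G$.\\
$b)$ If $X\in\g g$ projects to the derivative of a one-parameter morphism $\psi$ of $G/V$, then $X\in\g g_G$ and $\ph_X$ lifts $\psi$. In particular, $G/V$ is weakly regular.
\end{Lem}

\begin{proof}
$a)$ By Lemma \ref{lembas}, $\g v$ is a vector space and $\theta$ is an equivariant injective morphism. It is continuous, since $\theta(\sum t_iX_i)=\prod\ph_{X_i}(t_i)$. Let $\Om$ be a compact open subgroup of $G$. Being profinite, $\Om$ has no nontrivial divisible subgroup. So the closed $\Zp$-submodule $\theta^{-1}(\Om)$ of $\g v$ contains no line, and is therefore compact. Hence $\theta$ is proper.

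$b)$ For $k$ large, $\ph(t):=\exp(tX)$ is a continuous morphism $p^k\Zp\to G$ lifting $\psi$. It suffices to show that, for any $k\in\mathbb Z$, a continuous morphism $\ph:p^k\Zp\to G$ lifting $\psi$ extends to such a morphism on $p^{k-1}\Zp$.

Choose $g\in G$ above $\psi(p^{k-1})$. By Lemma \ref{lemlin}, applied to the action of $G/V$ on $\g v$, the operator $T:=\Ad(g)|_{\g v}$ is unipotent. Hence $1+T+\cdots+T^{p-1}$ is invertible. Since
\[
(\theta(Y)g)^p=\theta(Y+TY+\cdots+T^{p-1}Y)\,g^p\qquad(Y\in\g v),
\]
and since $\ph(p^k)\in Vg^p$, there is $h\in Vg$ with $h^p=\ph(p^k)$. This element commutes with $\ph(p^k\Zp)$, and the formula $\ph(np^{k-1}+t):=h^n\ph(t)$, for $n\in\mathbb Z$ and $t\in p^k\Zp$, defines the extension.
\end{proof}

\subsection{Groups without normal vector subgroups}

We call $G$ \emph{reduced} if $\g a\cap\g g_G=0$ for every $\Ad(G)$-invariant abelian ideal $\g a$ of $\g g$.

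\begin{Lem}
\label{lemss}
If $G$ is reduced, then $\g g_u$ is semisimple (possibly zero).
\end{Lem}

\begin{proof}
Let $\g r$ be the radical of $\g g_u$ and $\g z$ the center of $\g g_u$. By assumption, $\g z\cap\g g_G=0$.

\medskip
{\bf First step}: $\g r=\g z$. Otherwise, let $\g b$ be the last term of the derived series of $\g r$ which is not contained in $\g z$. It is $\Ad(G)$-invariant and $[\g b,\g b]\subset\g z$.

Consider any $X\in\g g_G$ with $[X,\g b]\neq0$. As $\ad X$ is nilpotent, there is $Y\in\g b$ with $[X,Y]\neq0$ and $[X,[X,Y]]=0$. For $\eps\ne0$ small, the vector
\[
X':=e^{\eps\ad Y}X-X\ \in\ \eps[Y,X]+[\g b,\g b]
\]
is nonzero and commutes with $X$. It is thus the difference of two commuting elements of $\g g_G$, and $X'\in\g b\cap\g g_G$ by Lemma \ref{lembas}.$c$.

Such an $X$ exists because $\g b\not\subset\g z$. Since $G$ is reduced, $X'$ is not in the center of $\g b$. We may therefore repeat the construction with $X'$ in place of $X$. This gives a nonzero element of $[\g b,\g b]\cap\g g_G\subset\g z\cap\g g_G$, a contradiction.

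\medskip
{\bf Second step}: $\g z=0$. We now have $\g g_u=\g s\oplus\g z$ with $\g s$ semisimple. Let $X=X_{\g s}+X_{\g z}\in\g g_G$. Since $X_{\g s}$ is nilpotent, the Jacobson--Morozov theorem gives $Y\in\g s$ with $[Y,X_{\g s}]=X_{\g s}$. For $\eps\neq0$ small, the vector $e^{\eps\ad Y}X=e^\eps X_{\g s}+X_{\g z}$ lies in $\g g_G$ and commutes with $X$. By Lemma \ref{lembas}.$c$, $X_{\g z}\in\g z\cap\g g_G=0$. Hence $\g g_u=\g s$.
\end{proof}

\section{Semisimple groups spanned by one-parameter subgroups}
\label{secss}

\begin{quotation}
This chapter contains the argument which replaces the Prasad--Raghunathan theorem.
\end{quotation}

\subsection{The group $E$ and its adjoint image}
\label{secE}

Let $G$ be weakly regular and let $\g s\subset\g g$ be a semisimple subalgebra spanned by $\g s\cap\g g_G$. Let $E$ be the subgroup generated by the $\ph_X(\Qp)$ for $X\in\g s\cap\g g_G$. For Theorem \ref{thmain} we only need the case $\g s=\g g_u$, $E=G_u$.

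Since $E$ is not known to be closed, we give it its own topology. Let $W_0\subset G$ be a standard subgroup with Lie algebra $\g s$. By (L2), $W:=E\cap W_0$ is open in $W_0$. As $\Ad(E)$ preserves $\g s$, conjugation by an element of $E$ maps a neighborhood of $e$ in $W$ continuously into $W$. Declaring $W$ to be a compact open subgroup thus turns $E$ into a $p$-adic Lie group with Lie algebra $\g s$. The inclusion $E\to G$ and the maps $\ph_X:\Qp\to E$ are continuous.

Let $S$ be the group of $\Qp$-points of the identity component of the algebraic group $\Aut(\g s)$. Its Lie algebra is $\g s$, and it is the product of the groups $S_i$ attached to the simple ideals of $\g s$. Each $S_i$ is isotropic, since $\g s$ is spanned by nilpotent elements. The adjoint morphism
\[
\pi:=\Ad_{\g s}:E\to S
\]
is a local isomorphism, so it is open and its kernel $Z$ is discrete. By Lemma \ref{lembas}.$b$, $Z$ is the center of $E$.

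Algebraic subgroups are assumed to be defined over $\Qp$ and are identified with their groups of $\Qp$-points. Let $A\subset S$ be a maximal split torus, $U$ the unipotent radical of a minimal parabolic subgroup containing $A$, and $\g u$ the Lie algebra of $U$. Let $S^+=\prod S_i^+$ be the normal subgroup of $S$ generated by the unipotent elements.

\begin{Fact}[Borel--Tits]
\label{factbt}
$a)$ The space $S/AU$ is compact.\\
$b)$ The group $S^+$ is open and has finite index in $S$.\\
$c)$ The unipotent radicals of two opposite proper parabolic subgroups of $S_i$ generate $S_i^+$.
\end{Fact}

See \cite[9.3]{BT65}, \cite[6.14]{BT73} and \cite[6.2.v]{BT73} respectively.

\begin{Lem}
\label{lemonto}
One has $\pi(E)=S^+$, and $E$ has no proper open normal subgroup.
\end{Lem}

\begin{proof}
Let $X\in\g s\cap\g g_G$ be nonzero. The Jacobson--Morozov theorem gives an algebraic morphism $\rho:{\rm SL}(2,\Qp)\to S$ with $\rho\mat1t01=e^{t\ad X}$. The subgroup $\rho^{-1}(\pi(E))$ is open and contains the upper unipotent matrices. For $\eps\neq0$ small, it contains
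\[
\mat{1}{-1/\eps}{0}{1}\mat{1}{0}{\eps}{1}\mat{1}{-1/\eps}{0}{1}=\mat{0}{-1/\eps}{\eps}{0}.
\]
So it also contains the lower unipotent matrices, and it equals ${\rm SL}(2,\Qp)$. Choose $b\in E$ with $\pi(b)=\rho\mat{p}{0}{0}{1/p}$.

Being open, $\pi(E)$ contains the two subgroups of $S_i$ which are contracted by conjugation by $\pi(b)$ and by $\pi(b)^{-1}$. When the $i$-th component of $X$ is nonzero, these are the unipotent radicals of two opposite proper parabolic subgroups, so $\pi(E)\supset S_i^+$. Every $i$ occurs for some $X$, and $\pi(E)$ is generated by unipotent elements. Hence $\pi(E)=S^+$.

Finally, $b^n\ph_X(t)b^{-n}=\ph_X(p^{2n}t)$ tends to $e$. So every open normal subgroup of $E$ contains all the generators $\ph_X(t)$.
\end{proof}

\subsection{Finite generation of the center}
\label{secfg}

\begin{quotation}
We embed $Z$ in a discrete nilpotent quotient of a cocompact subgroup of $E$.
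\end{quotation}

Let $d:=[S:S^+]$, and let $\Lambda$ be the group of elements $\lambda(p)^d$, where $\lambda$ runs over the cocharacters of $A$. It is a discrete cocompact subgroup of $A$ contained in $S^+$. The group $\Gamma:=\pi^{-1}(\Lambda)$ is discrete. It is nilpotent, since $Z$ is central and $\Gamma/Z$ is abelian. Fix $a\in\Gamma$ such that all the eigenvalues of $\Ad(a)$ on $\g u$ have modulus less than $1$, and set
\[
\wt U:=\{g\in\pi^{-1}(U)\mid \lim_{n\to\infty}a^nga^{-n}=e\}.
\]

\begin{Lem}
\label{lemlift}
The group $\wt U$ is open in $\pi^{-1}(U)$, it is normalized by $\Gamma$, and $\pi:\wt U\to U$ is an isomorphism of topological groups.
\end{Lem}

\begin{proof}
Choose a norm on $\g u$ for which $\Ad(a)$ is a strict contraction. For $Y$ in a small ball of $\g u$, the identity $a\exp(Y)a^{-1}=\exp(\Ad(a)Y)$ holds and can be iterated. Hence $\wt U$ is open in $\pi^{-1}(U)$. Its image is an open subgroup of $U$ normalized by $\pi(a)$, so it equals $U$. Since $Z$ is central, $\wt U\cap Z=\{e\}$. Finally, $\Gamma$ normalizes $\wt U$ because $\gamma a\gamma^{-1}\in aZ$ for all $\gamma\in\Gamma$.
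\end{proof}

\begin{Prop}
\label{profg}
The groups $\Gamma$ and $Z$ are finitely generated.
\end{Prop}

\begin{proof}
Let $B:=\pi^{-1}(\Lambda U)$. By Lemma \ref{lemlift}, $B=\Gamma\ltimes\wt U$, and $\wt U$ is open in $B$. The space $E/B\simeq S^+/\Lambda U$ is compact by Fact \ref{factbt}. So $E=KB$ for a compact set $K$ containing $e$.

\medskip
{\bf First step}: $E$ is compactly generated. The space $\g u$ meets every simple ideal of $\g s$ nontrivially, so by (L1) its conjugates under $E$ span $\g s$. By (L2), the conjugates of $\wt U$ generate an open normal subgroup, which is $E$ by Lemma \ref{lemonto}. These conjugates are the groups $k\wt Uk^{-1}$ with $k\in K$, and $\wt U\subset\bigcup_n a^{-n}Wa^n$. Hence $E$ is generated by the symmetric compact set $Q:=K\cup K^{-1}\cup W\cup\{a,a^{-1}\}$.

\medskip
{\bf Second step}: $B$ is compactly generated. This is Schreier's classical argument. Write $g\in B$ as $q_n\cdots q_1$ with $q_i\in Q$. Choose $k_i\in K$ with $q_i\cdots q_1\in k_iB$, taking $k_0=k_n=e$. Then
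\[
g=(k_n^{-1}q_nk_{n-1})\cdots(k_1^{-1}q_1k_0),
\]
and every factor lies in the compact set $B\cap K^{-1}QK$.

\medskip
The discrete quotient $B/\wt U\simeq\Gamma$ is therefore finitely generated. Since it is nilpotent, its subgroup $Z$ is finitely generated too.
\end{proof}

\section{Regular open subgroups}
\label{secmain}

\begin{quotation}
The theorem of Benoist and Quint now follows by induction.
\end{quotation}

\begin{Thm}
\label{thmain}
Every weakly regular $p$-adic Lie group $G$ has a regular open subgroup $H$ containing all the one-parameter subgroups of $G$. In particular, $\Om G_u$ is regular for every small enough compact open subgroup $\Om$ of $G$.
\end{Thm}

\begin{proof}
The second assertion follows from the first, since $\Om G_u$ is open in $H$ as soon as $\Om\subset H$. We prove the first by induction on $\dim G$.

\medskip
{\bf First case}: $G$ is reduced. This covers $\dim G=0$. By Lemma \ref{lemss}, $\g s:=\g g_u$ is a semisimple ideal, so $\g g=\g s\oplus\g c$, where $\g c$ is the centralizer of $\g s$. The kernel $C$ of $\Ad_{\g s}:G\to{\rm GL}(\g s)$ has Lie algebra $\g c$, and it commutes with $G_u$ by Lemma \ref{lembas}.$b$. Let $\Om_C$ be a standard open subgroup of $C$, and set
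\[
H:=\Om_C\,G_u.
\]
This subgroup is open by (L2). One has $H\cap C=\Om_CZ$, where $Z:=G_u\cap C$ is central in $H$. By Proposition \ref{profg}, $Z$ is finitely generated.

Let $j\in H\cap\Ker\Ad$. Then $j=\omega z$ with $\omega\in\Om_C$ and $z\in Z$. Since $z$ is central in $H$, one has $\Ad(\omega)=1$. By (L3), $\omega$ is central in $\Om_C$, hence in $H$. Thus $j$ is central in $H$.

Let $F\subset H$ be a finite subgroup. The group $F/(F\cap C)$ embeds in ${\rm GL}(\g s)$, so its order is bounded by (L4). Since $\Om_C$ is torsion free, $F\cap C$ embeds in the finitely generated abelian group $\Om_CZ/\Om_C$, so its order is bounded too. Hence $H$ is regular.

\medskip
{\bf Second case}: $G$ is not reduced. Lemma \ref{lemvec} gives a closed normal subgroup $V\subset G_u$, isomorphic to a nonzero vector space, such that $G/V$ is weakly regular. By induction, $G/V$ has a regular open subgroup $H'$ containing $(G/V)_u$. Choose a compact open subgroup $\Om$ of $G$ which maps into $H'$ and acts trivially on the center of $\g g$, and set
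\[
H:=\Om\,G_u.
\]
Then $H/V\subset H'$. Since $V$ is torsion free, the finite subgroups of $H$ embed in $H'$ and have bounded order.

Let $j\in H\cap\Ker\Ad$. It commutes with $G_u$ by Lemma \ref{lembas}.$b$, and we must show that it commutes with $\Om$. Its image is central in $H'$, so for $\omega\in\Om$ one has
\[
\omega j\omega^{-1}=j\,c(\omega)\quad\text{with}\quad c(\omega)\in V\cap\Ker\Ad .
\]
By Lemma \ref{lembas}.$a$, the elements of $V\cap\Ker\Ad$ have the form $\ph_X(1)$ with $X$ in the center of $\g g$. They therefore commute with $\Om$, and $c:\Om\to V$ is a morphism. Its kernel is open by (L1), so its image is finite, hence trivial. Thus $j$ is central in $H$, and $H$ is regular.
\end{proof}

\section{Complement: the Levi decomposition}
\label{seclevi}

\begin{quotation}
We show that the center $Z$ is in fact finite, and we deduce the structure of $G_u$.
\end{quotation}

\subsection{Finiteness of the center}

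We keep the notation of Chapter \ref{secss}.

\begin{Prop}
\label{profin}
The group $Z$ is finite.
\end{Prop}

This is the consequence of \cite{PR} which is used in \cite{BQ}. We do not recover the much more precise information on central extensions given in \cite{PR}. After Proposition \ref{profg}, one could also conclude from the vanishing of $H^2(S^+,\mathbb R)$, which is proved with the building (see \cite{CW}). We give a direct argument instead. It lifts the Bruhat decomposition to $E$, in the manner of Steinberg, Moore, Matsumoto and Deodhar (see the survey \cite{GGW}).

Let $N$ be the normalizer of $A$ in $S$. The group $N/A$ is compact. For a simple root $\alpha$, let $r_\alpha$ be the corresponding reflection in the Weyl group. Let $U_{\pm\alpha}$ be the unipotent subgroup whose Lie algebra is the sum of the root spaces for $\pm\alpha$ and $\pm2\alpha$. We need the following form of the Bruhat decomposition (\cite[\S5]{BT65}, \cite[\S21]{Bo}).

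\begin{itemize}
\item[(B1)] $S$ is the disjoint union of the sets $UnU$, $n\in N$.
\item[(B2)] $U=(U\cap r^{-1}Ur)\,U_\alpha$ whenever $r\in N$ represents $r_\alpha$.
\item[(B3)] Each $u\in U_\alpha\smallsetminus\{e\}$ can be written uniquely as $u=v\,m(u)\,v'$ with $v,v'\in U_{-\alpha}$ and $m(u)\in N$. The three factors depend continuously on $u$, and $m(u)$ represents $r_\alpha$.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{profin}]
Suppose that $Z$ is infinite, so that $\g s\neq0$. We construct a nonzero morphism $E\to\mathbb Z$. This is absurd, since $E$ is generated by divisible groups. Let $\wt N:=\pi^{-1}(N)$. It maps onto the Weyl group, because the elements $m(u)$ lie in $S^+$.

\medskip
{\bf First step}: Lifting. By Lemma \ref{lemlift} and weak regularity, $\wt U$ consists of the elements $\ph_Y(1)$, $Y\in\g u$. A nilpotent $Y\in\g s$ is determined by $e^{\ad Y}$. So, by Lemma \ref{lembas}, $\pi$ is injective on the union of all the conjugates of $\wt U$. The groups $U_{\pm\alpha}$ therefore have unique lifts $\wt U_{\pm\alpha}$ inside this union, and lifting is compatible with conjugation by $E$.

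It follows that (B1), (B2) and (B3) hold for $E$, $\wt N$, $\wt U$ and $\wt U_{\pm\alpha}$. Only the disjointness in (B1) needs a word. If $unu'=n'$ with $u,u'\in\wt U$ and $n,n'\in\wt N$, then $\pi(n)=\pi(n')$. So $u^{-1}$ and $nu'n^{-1}$ have the same image, hence are equal, and $n=n'$. From now on, $m$ denotes the lifted map $\wt U_\alpha\smallsetminus\{e\}\to\wt N$.

\medskip
{\bf Second step}: There is a continuous morphism $\chi:\wt N\to\mathbb Z$ which is nonzero on $Z$. Commutators in $\Gamma$ define an alternating bilinear map $\kappa$ on $\Lambda\otimes\mathbb Q$, with values in $Z\otimes\mathbb Q$, which is invariant under the Weyl group. For every coroot $\alpha^\vee$ one has
\[
\kappa(\alpha^\vee,x)=\kappa(-\alpha^\vee,\,x-\alpha(x)\alpha^\vee)=-\kappa(\alpha^\vee,x).
\]
The coroots span, so $\kappa=0$. By Proposition \ref{profg}, $[\Gamma,\Gamma]$ is then finite, and there is a morphism $\chi_0:\Gamma\to\mathbb Z$ which is nonzero on $Z$.

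The group $\Gamma$ is finitely generated, discrete, normal and cocompact in $\wt N$. Hence a small compact open subgroup $L$ of $\wt N$ centralizes $\Gamma$ and meets it trivially, and $L\times\Gamma$ has finite index $q$ in $\wt N$. Extend $\chi_0$ by $0$ on $L$, and let $\chi:\wt N\to\mathbb Z$ be its transfer. This morphism has open kernel, and it equals $q\chi_0$ on the central subgroup $Z$.

\medskip
{\bf Third step}: The function $\beta:=\chi\circ m$ vanishes on $\wt U_\alpha\smallsetminus\{e\}$. It is locally constant and invariant under conjugation by $a^{\mathbb Z}$, which acts cocompactly on this set. So it has a maximum $\mu$. Since $\beta(u^{-1})=-\beta(u)$, one has $|\beta|\leq\mu$.

Let $u_1,u_2\in\wt U_\alpha$ be such that $u_1$, $u_2$ and $u_1u_2$ are nontrivial, and write $u_i=v_im_iv_i'$ as in (B3). Then
\[
u_1u_2=v_1\,u_3\,m_1m_2\,v_2'\quad\text{with}\quad u_3:=m_1v_1'v_2m_1^{-1}\in\wt U_\alpha .
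\]
The element $m_1m_2$ is trivial in the Weyl group. So it normalizes $\wt U_{-\alpha}$, and (B3) gives $u_3\neq e$ and $m(u_1u_2)=m(u_3)m_1m_2$. Therefore
\[
\beta(u_1u_2)\geq\beta(u_1)+\beta(u_2)-\mu .
\]
Choose $u$ with $\beta(u)=\mu$. By this inequality, $\beta(u^n)=\mu$ for all $n\geq1$. But $u^{p^k-1}$ tends to $u^{-1}$ as $k\to\infty$. Hence $\mu=-\mu$ and $\beta=0$.

\medskip
{\bf Fourth step}: $\chi$ extends to $E$. Using (B1), define $f:E\to\mathbb Z$ by $f(unu'):=\chi(n)$. The set of $g\in E$ such that $f(gh)=f(g)+f(h)$ for all $h$ is stable under products and contains $\wt U$. The elements $r\in\wt N$ which represent a simple reflection $r_\alpha$ generate $\wt N$ as a semigroup. So it suffices to show that this set contains every such $r$.

By (B2), we may assume $h=un$ with $u\in\wt U_\alpha$ and $n\in\wt N$. If $n^{-1}un\in\wt U$, then $f(run)=\chi(rn)$, as required. Otherwise $u\neq e$ and $n^{-1}\wt U_{-\alpha}n\subset\wt U$. Then
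\[
run=(rvr^{-1})\;r\,m(u)\,n\;(n^{-1}v'n),
\]
where both brackets lie in $\wt U$. Hence $f(run)=\chi(rn)+\beta(u)=\chi(rn)$. So $f$ is a morphism, and it is nonzero on $Z$.
\end{proof}

\begin{Rmq}
The convergence of $u^{p^k-1}$ to $u^{-1}$ is what fails for real groups. In the universal cover of ${\rm SL}(2,\mathbb R)$, whose center is infinite, $\beta$ is a nonzero multiple of the sign function on $\wt U_\alpha\simeq\mathbb R$.
\end{Rmq}

\subsection{The structure of $G_u$}

\begin{quotation}
We conclude with the Levi decomposition of \cite[Prop.~5.5]{BQ}.
\end{quotation}

A $p$-adic Lie group is \emph{algebraic unipotent} if it is isomorphic to the group of $\Qp$-points of a unipotent algebraic group. Let $\g g_u=\g s\oplus\g r$ be a Levi decomposition, with $\g r$ the radical of $\g g_u$. Let $S_u$ and $R_u$ be the subgroups of $G$ generated by the one-parameter subgroups tangent to $\g s$ and to $\g r$ respectively.

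\begin{Prop}
\label{prolevi}
Let $G$ be weakly regular.\\
$a)$ $R_u$ is closed and is the largest normal algebraic unipotent subgroup.\\
$b)$ $S_u$ is closed with Lie algebra $\g s$, and $\Ad_{\g s}$ makes it a finite central extension of $S^+$.\\
$c)$ $G_u$ is closed and $G_u=S_u\ltimes R_u$.
\end{Prop}

\begin{proof}
Apply Lemma \ref{lemvec} repeatedly, until a reduced quotient $G'=G/R$ is reached. By Lemma \ref{lemvec}.$b$, $\g g_G$ is the full preimage of $\g g'_{G'}$. By Lemma \ref{lemss}, $\g g'_u$ is semisimple. Hence $R$ has Lie algebra $\g r$, one has $\g r\subset\g g_G$, and $\g s\simeq\g g'_u$ is spanned by $\g s\cap\g g_G$. Since $G'$ is weakly regular, $R_u\subset R$. Conversely, the one-parameter subgroups of the successive vector groups lift to $R$, so $R=R_u$.

$a)$ By Lemma \ref{lembas}.$a$ and Engel's theorem, $\g r$ is nilpotent. Let $e^{\g r}$ be the algebraic unipotent group with Lie algebra $\g r$. We claim that the injective map $\theta:e^X\mapsto\ph_X(1)$ is a continuous morphism. Take a complete flag of ideals $\g r_i=\Qp X_i\oplus\g r_{i-1}$ of $\g r$, and assume the claim on $e^{\g r_{i-1}}$. By Lemma \ref{lembas}.$a$ and $b$, the map
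\[
e^{tX_i}e^Y\mapsto\ph_{X_i}(t)\ph_Y(1)\qquad(t\in\Qp,\ Y\in\g r_{i-1})
\]
is a continuous morphism on the semidirect product $e^{\g r_i}$. Its derivative is the inclusion of $\g r_i$, so it equals $\theta$ by weak regularity. This proves the claim.

The image of $\theta$ is the closed group $R_u=R$, so $\theta$ is an isomorphism onto $R_u$ by the open mapping theorem. Any normal algebraic unipotent subgroup is a union of one-parameter subgroups tangent to a nilpotent ideal of $\g g_u$. It is therefore contained in $R_u$.

$b)$ and $c)$ The group $S_u$ is the group $E$ of Section \ref{secE}. By Lemma \ref{lemonto} and Proposition \ref{profin}, the morphism $\pi:E\to\Aut(\g s)$ is proper, with image $S^+$ and finite kernel $Z$. It factors through the continuous morphisms
\[
E\to G\to G'\to\Aut(\g g'_u)\simeq\Aut(\g s).
\]
Hence $E\to G$ and $E\to G'$ are proper. So $S_u$ and $S_uR_u$ are closed, and the topology of $E$ is the induced one. The image of $S_u$ in $G'$ is $G'_u$, so $G_u=S_uR_u$. Finally, $S_u\cap R_u$ lies in the finite group $Z$ and is torsion free, so it is trivial.
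\end{proof}

\end{document}
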